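\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem*{Question}{Question}
\numberwithin{equation}{section}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[equation]{Remark}
\newtheorem*{Notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\crys}{\mathrm{crys}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\title[N\'eron models of dual abelian varieties]
{N\'eron models of dual abelian varieties: jumps and unipotent parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

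\begin{abstract}
An abelian variety over a complete discrete valuation field with algebraically closed residue field has the same base change conductor as its dual. We show that, in positive residue characteristic, this symmetry does not extend to Edixhoven's jumps or to Chai's elementary divisors. Over every such field, we determine all possible differences between the jumps of a tamely ramified abelian variety and those of its dual, and we decide when a difference occurs for surfaces. We also show that, up to a common factor, equality of dimensions is the only relation between the isogeny classes of the unipotent parts of the two reductions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $K$ be a complete discrete valuation field with algebraically closed residue field $k$ of characteristic $p>0$. Let $A$ be an abelian variety of dimension $g$ over $K$, with dual $A^\vee$ and N\'eron model $\mathcal A$. For $d$ prime to $p$, let $K_d/K$ be the extension of degree $d$, with ring of integers $\Order_d$ and prime element $\varpi$. Let $\mathcal A_d$ be the N\'eron model of $A$ over $K_d$, and write
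\[
 \Lie(\mathcal A_d)\big/\bigl(\Lie(\mathcal A)\otimes\Order_d\bigr)
 \cong\bigoplus_{i=1}^g\Order_d/\varpi^{a_i},
 \qquad a_1\le\dots\le a_g .
\]
The numbers $a_i/d$ are the \emph{$K_d$-jumps} of $A$. Their limits, for $d$ ordered by divisibility, are the \emph{jumps} of $A$. These lie in $[0,1)$ and are the breaks of Edixhoven's filtration on $\mathcal A_k$ (\cite{Edi92}, \cite{HN16}). We write $m_A(j)$ for the multiplicity of $j$ as a jump.

We call $A$ \emph{tame} if it is semistable over some $K_d$. Its jumps are then its $K_d$-jumps, and they coincide with Chai's elementary divisors \cite{Cha00}. Their sum is the base change conductor $c(A)$.

Several invariants of $A$ and $A^\vee$ are known to agree. The toric parts of their reductions have the same dimension, and so do the abelian parts \cite[IX]{Gro72}. The equality $c(A)=c(A^\vee)$ was proved by Chai \cite{Cha00} in mixed characteristic and by Overkamp--Suzuki \cite{OS23} in equal characteristic. It holds although $c(A)$ is not an isogeny invariant. This leaves the following.

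\begin{Question}
Do $A$ and $A^\vee$ have the same jumps, at least if $A$ is tame? Are the identity components of the special fibers of their N\'eron models isogenous?
\end{Question}

Both answers are positive if $A$ has a polarization of degree prime to $p$, since such a polarization is \'etale on N\'eron models. This covers Jacobians, and the same argument applies in residue characteristic zero. In general, Halle--Nicaise \cite{HN11} work with separate multiplicity functions for $A$ and $A^\vee$ when they compare jumps with monodromy. We know of no earlier proof or counterexample.

We answer both parts negatively and measure the failure. Identify $\J=\Z_{(p)}/\Z$ with $\Z_{(p)}\cap[0,1)$, so that $m_A$ is a function on $\J$ when $A$ is tame. An \emph{orbit} will mean an orbit of multiplication by $p$ on $\J$. Let $\mathcal D$ be the group of finitely supported functions $\Delta\colon\J\to\Z$ such that $\Delta(-j)=\Delta(j)$ and $\Delta$ has sum zero on each orbit.

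\begin{MainThm}\label{thm:A}
For every $K$, the set of differences $m_A-m_{A^\vee}$, where $A$ runs through the tame abelian varieties over $K$, is exactly $\mathcal D$. Every element of $\mathcal D$ is obtained from an $A$ with potentially good reduction.
\end{MainThm}

For example, $\mathcal D$ contains the nonzero function $[pj]+[-pj]-[j]-[-j]$ whenever $pj\ne\pm j$, where $[j]$ is the characteristic function of $j$. In equal characteristic we can determine the pairs themselves.

\begin{MainThm}\label{thm:B}
Suppose that $K$ has characteristic $p$. Let $m,m'\colon\J\to\Z_{\ge0}$ be finitely supported. There is a tame abelian variety $A$ over $K$ with $m_A=m$ and $m_{A^\vee}=m'$ if and only if:
\begin{enumerate}
\item[(a)] the number $m(j)+m'(-j)$ depends only on the order of $j$ in $\J$; and
\item[(b)] $m$ and $m'$ have the same sum on each orbit.
\end{enumerate}
\end{MainThm}

Elliptic curves are self-dual, so the first possible dimension for a counterexample is two. There the answer depends only on $p$.

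\begin{MainThm}\label{thm:C}
There is a tame abelian surface $A$ over $K$ with $m_A\ne m_{A^\vee}$ if and only if some $d\in\{5,8,12\}$ is prime to $p$ and satisfies $p\not\equiv\pm1\bmod d$. For each such $d$, there is an $A$ with jumps $\pm1/d$ whose dual has jumps $\pm p/d$ modulo $\Z$.
\end{MainThm}

The first prime for which no such surface exists is $71$. For the second part of the question we allow wild ramification. Let $U(A)$ be the unipotent part of $\mathcal A_k^0$, that is, its largest smooth connected unipotent subgroup.

\begin{MainThm}\label{thm:D}
The following hold for every $K$.
\begin{enumerate}
\item[(a)] Let $U,U'$ be smooth connected commutative unipotent groups over $k$. Then $\dim U=\dim U'$ if and only if there are a third such group $V$ and an abelian variety $A$ over $K$ such that $U(A)$ is isogenous to $U\times V$ and $U(A^\vee)$ is isogenous to $U'\times V$.
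\item[(b)] For every $n\ge1$, there is an abelian variety $A$ over $K$ with jumps $i/p^n$, $0\le i<p^n$, such that all jumps of $A^\vee$ lie in $p^{-1}\Z$.
\end{enumerate}
\end{MainThm}

We do not classify the differences of jumps for wildly ramified varieties. We also do not decide whether Theorem \ref{thm:B} holds in mixed characteristic.

\subsection{General picture}
Suppose that $A$ has good reduction $C$ over $K_d$. The Galois group acts on $C$, and the jumps are its weights on $H^0(C,\Omega^1)$. The jumps of $A^\vee$ are the negatives of its weights on $H^1(C,\Order)$. So the equality $m_A=m_{A^\vee}$ amounts to an equivariant Hodge symmetry for $C$.

In characteristic $p$, a polarization gives this symmetry only after summing over orbits, because an isogeny with kernel $\alpha_p$ replaces a weight $j$ by $pj$. This behavior is familiar from the Lie types of Chai--Conrad--Oort \cite{CCO14}, where it obstructs the lifting of complex multiplication to characteristic zero. Our construction in equal characteristic twists varieties of the kind they study.

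In mixed characteristic, we only need the automorphism of $C$ to lift to a descent datum from $K_d$ to $K$. Such a lift is semilinear, and the obstruction does not apply to it. We produce these data in two ways: by dividing a Weil restriction of an elliptic curve by a subgroup of order $p$, and by finding an equivariant point of a deformation space.

\subsection{Organization}
Section \ref{sec:relations} proves the relations that the jumps must satisfy. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in \S\ref{sec:Weil}, \S\ref{sec:equal} and \S\ref{sec:surfaces}, respectively. In \S\ref{sec:tori}, we reduce Theorem \ref{thm:D} to computations with tori.

\begin{Notation}
Fix a prime element $\pi$ of $K$. Let $W=W(k)$, with its canonical map to $\Order_K$. For $d$ prime to $p$, we take $\varpi^d=\pi$ and identify $\Gal(K_d/K)$ with $\mu_d$ by $\zeta(\varpi)=\zeta\varpi$. The groups of $d$-th roots of unity in $k$, $W$ and $\Order_K$ are identified. A vector has \emph{weight} $a/d\in\J$ if each $\zeta\in\mu_d$ multiplies it by $\zeta^a$. Actions on schemes are written as left actions on their structure sheaves.

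For a group scheme $G$, we write $\omega_G$ for the cotangent module along the unit section. The characteristic function of a set $S$ is $\one_S$. We abbreviate $\one_{d^{-1}\Z/\Z}$ to $\one_d$.
\end{Notation}

\section{Relations between the jumps}\label{sec:relations}

Let $G$ be a semi-abelian variety over $K$, with N\'eron models (locally of finite type) $\mathcal G$ over $\Order_K$ and $\mathcal G_d$ over $\Order_d$. Its jumps are defined as above. By Edixhoven's theorem (\cite[Thm.~4.2]{Edi92}; see \cite{HN16} for the semi-abelian case), $\mathcal G$ is the fixed locus of $\mu_d$ in the Weil restriction of $\mathcal G_d$. Hence $\Lie\mathcal G=(\Lie\mathcal G_d)^{\mu_d}$.

Since $d$ is invertible in $\Order_K$, the $\Order_d$-module $\Lie\mathcal G_d$ has a basis of eigenvectors $e_i$. Write their weights as $-a_i/d$ with $0\le a_i<d$. Then the elements $\varpi^{a_i}e_i$ form a basis of the invariants. We obtain the standard description
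\begin{equation}\label{eq:weights}
 \{\text{$K_d$-jumps of $G$}\}
 =\{\text{weights of $\mu_d$ on $\omega_{\mathcal G_d}\otimes k$}\},
\end{equation}
with multiplicities.

For a smooth $k$-group $B$ with a $\mu_d$-action, let $m_B(j)$ be the multiplicity of the weight $j$ in $\omega_B$. For an abelian variety $C$ over $k$ with a $\mu_d$-action, let $r_C(j)$ be the multiplicity of $j$ in $H^1_{\crys}(C/W)$. We let $\mu_d$ act on $C^\vee$ by transport of structure. The first assertion below is a crystalline form of the comparison with monodromy in \cite{HN11}.

\begin{Lem}\label{lem:Hodge}
Let $C$ be an abelian variety over $k$ with a $\mu_d$-action.
\begin{enumerate}
\item[(a)] We have $m_C(j)+m_{C^\vee}(-j)=r_C(j)$. This number depends only on the order of $j$ and is invariant under equivariant isogenies.
\item[(b)] The sum of $m_C$ on any orbit is invariant under equivariant isogenies.
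\end{enumerate}
\end{Lem}

\begin{proof}
(a) The $W$-module $H^1_{\crys}(C/W)$ is free. Its reduction modulo $p$ is $H^1_{\mathrm{dR}}(C)$, an extension of $H^1(C,\Order_C)=\Lie(C^\vee)$ by $\omega_C$. This gives the equality. The characteristic polynomial of an endomorphism on $H^1_{\crys}$ has integer coefficients. So all primitive roots of unity of a given order have the same multiplicity as eigenvalues of a generator of $\mu_d$. Finally, isogenies are isomorphisms on $H^1_{\crys}[1/p]$.

(b) The projector onto the weights in an orbit $O\subset d^{-1}\Z/\Z$ belongs to $\Z_p[\mu_d]$. It cuts out a $p$-divisible subgroup of $C[p^\infty]$ of dimension $\sum_{j\in O}m_C(j)$. The dimension of a $p$-divisible group is an isogeny invariant.
\end{proof}

\begin{Prop}\label{prop:necessary}
If $A$ is tame, then $(m_A,m_{A^\vee})$ satisfies conditions \textup{(a)} and \textup{(b)} of Theorem \ref{thm:B}. Moreover, $m_A-m_{A^\vee}\in\mathcal D$.
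\end{Prop}

\begin{proof}
Let $A$ be semistable over $K_d$. Denote the toric and abelian parts of its reduction over $K_d$ by $T$ and $C$, and those for $A^\vee$ by $T'$ and $C'$. By \eqref{eq:weights},
\[
 m_A=m_T+m_C,\qquad m_{A^\vee}=m_{T'}+m_{C'}.
\]
There is a canonical isomorphism $C'\cong C^\vee$ \cite[IX, \S5]{Gro72}, which is therefore equivariant. A polarization of $A$ over $K$ induces equivariant isogenies $T\to T'$ and $C\to C'$.

Since $\omega_T=X^*(T)\otimes k$, the function $m_T$ records the weights of the rational representation $X^*(T)\otimes\Q$. Hence $m_T=m_{T'}$, and $m_T(j)$ depends only on the order of $j$. Both conditions now follow from Lemma \ref{lem:Hodge}.

Put $r(j)=m_A(j)+m_{A^\vee}(-j)$. This is an even function. Hence so is
\[
 m_A(j)-m_{A^\vee}(j)=m_A(j)+m_A(-j)-r(-j).
\]
Its orbit sums vanish by condition (b).
\end{proof}

\section{Quotients of Weil restrictions}\label{sec:Weil}

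Fix $d$ prime to $p$ and integers $a,b$ such that
\begin{equation}\label{eq:ab}
 0<(p-1)a<d,\qquad (p-1)b\equiv0\pmod d .
\end{equation}
Put $j=(a+b)/d\in\J$. We regard $\mu_{p-1}$ as a subgroup of $\Z_p^\times$, so that it acts on the formal groups below.

\begin{Lem}\label{lem:curve}
There are an elliptic curve $\mathcal E$ over $\Order_d$, a parameter $x$ of its formal group, and a point $P$ of order $p$ in $\widehat{\mathcal E}(\varpi\Order_d)$ such that $x(P)=\varpi^a$ and $x\circ[u]=ux$ for all $u\in\mu_{p-1}$.
\end{Lem}

\begin{proof}
Consider the universal deformation over $W[[t]]$ of a supersingular elliptic curve over $k$. Take any parameter $z$ of its formal group and put
\[
 x=\frac1{p-1}\sum_{u\in\mu_{p-1}}u^{-1}\,(z\circ[u]).
\]
This is a parameter with $x\circ[u]=ux$. Modulo $p$, the series $[p](x)$ is a power series in $x^p$. So we can write
\[
 [p](x)=p\,x\,g_1(t,x)+h(t)\,x^p+x^{2p}g_2(t,x)
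\]
with coefficients in $W$. The reduction of $h$ is the Hasse invariant. It has a simple zero at $t=0$ by Igusa's theorem \cite[\S12.4]{KM85}.

The element $p$ lies in $\varpi^d\Order_d$, in either characteristic. By \eqref{eq:ab}, the series
\[
 \varpi^{-pa}[p](\varpi^a)
 =p\varpi^{-(p-1)a}g_1(t,\varpi^a)+h(t)+\varpi^{pa}g_2(t,\varpi^a)
\]
belongs to $\Order_d[[t]]$ and is congruent to $h(t)$ modulo $\varpi$. It therefore has a root $t_0\in\varpi\Order_d$. Let $\mathcal E$ be the specialization at $t_0$. The nonzero point with $x=\varpi^a$ is killed by $p$.
\end{proof}

\begin{Prop}\label{prop:Weil}
There is an abelian variety $A$ of dimension $d$ over $K$, with good reduction over $K_d$, such that
\[
 m_A=\one_d-[j]+[pj],\qquad m_{A^\vee}=\one_d+[-j]-[-pj].
\]
\end{Prop}

\begin{proof}
Take $\mathcal E,x,P$ as in the lemma, and put $A_0=\Res_{K_d/K}\mathcal E_{K_d}$. Its N\'eron model over $\Order_d$ is the product $\mathcal B_0=\prod_{\zeta\in\mu_d}\mathcal E^\zeta$ of the Galois conjugates of $\mathcal E$. The conjugates $x_\zeta=\zeta(x)$ are formal coordinates on $\mathcal B_0$. The group $\mu_d$ permutes the factors simply transitively. So the special fiber $B_0$ satisfies
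\[
 m_{B_0}=\one_d,\qquad r_{B_0}=2\cdot\one_d .
\]

By \eqref{eq:ab}, we have $\zeta^b\in\mu_{p-1}$ for all $\zeta\in\mu_d$. Consider the point
\[
 Q=\bigl([\zeta^b]\,\zeta(P)\bigr)_\zeta\in A_0(K_d)
\]
of order $p$. For $\eta\in\mu_d$, we have $\eta(Q)=[\eta^{-b}]Q$. Hence $Q$ generates the group of points of an \'etale $K$-subgroup $N\subset A_0$ of order $p$. Define $A=A_0/N$.

Let $\mathcal N$ be the schematic closure of $N_{K_d}$ in $\mathcal B_0$. For $u\in\mu_{p-1}$,
\[
 x_\zeta([u]Q)=u\,\zeta^{a+b}\varpi^a .
\]
Thus $x_\zeta=\zeta^{a+b}x$ on $\mathcal N$, and
\[
 \mathcal N=\Spec\Order_d[x]/(x^p-\varpi^{(p-1)a}x),
\]
with $x$ of weight $j$. In particular, $\omega_{\mathcal N}$ is a cyclic module of length $(p-1)a$ with a generator of weight $j$. It has an equivariant free resolution
\[
 0\to\Order_d\cdot\varpi^{(p-1)a}e\to\Order_d\cdot e\to\omega_{\mathcal N}\to0,
\]
where $e$ has weight $j$. The generator on the left has weight $j+(p-1)a/d$, which equals $pj$ by \eqref{eq:ab}.

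The abelian scheme $\mathcal B=\mathcal B_0/\mathcal N$ is the N\'eron model of $A$ over $K_d$. Since $A_0\to A$ is \'etale, we have a second equivariant free resolution
\[
 0\to\omega_{\mathcal B}\to\omega_{\mathcal B_0}\to\omega_{\mathcal N}\to0 .
\]
Compute the virtual representation
$\operatorname{Tor}_0(\omega_{\mathcal N},k)-\operatorname{Tor}_1(\omega_{\mathcal N},k)$
from each resolution. With $B=\mathcal B_k$, this gives $m_{B_0}-m_B=[j]-[pj]$, which is the first formula.

By Lemma \ref{lem:Hodge}, we have $r_B=r_{B_0}=2\cdot\one_d$. The same lemma gives $m_{A^\vee}(y)=2\cdot\one_d(y)-m_A(-y)$, which is the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
All differences lie in $\mathcal D$ by Proposition \ref{prop:necessary}. Those obtained from tame varieties with potentially good reduction form a subgroup, as we may take products and duals.

The group $\mathcal D$ is generated by the functions
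\[
 \Delta_j=[pj]+[-pj]-[j]-[-j].
\]
To see this, consider an element of $\mathcal D$ supported on $O\cup-O$, where $O$ is an orbit. If $2O=0$, then $O$ is a single point and the element is zero. Otherwise $-1$ acts freely, and the element is a function of sum zero on $(O\cup-O)/\pm1$. Multiplication by $p$ permutes this quotient cyclically, so the element is a combination of the $\Delta_j$ with $j\in O$.

It remains to realize $\Delta_j$. We may assume $(p-1)j\ne0$ in $\J$. Choose $s\in\Z_{(p)}$ with
\[
 0<s<\frac1{p-1},\qquad s\equiv j\pmod{\tfrac1{p-1}\Z}.
\]
Let $d$ be a common denominator of $s$ and $j$ prime to $p$. Put $a=ds$ and $b=dj-a$. These satisfy \eqref{eq:ab}, and Proposition \ref{prop:Weil} gives $m_A-m_{A^\vee}=\Delta_j$.
\end{proof}

\begin{Rmk}
The simplest case is $a=1$, $b=0$ and $d>p+1$. Then $A$ is the quotient of a Weil restriction of an elliptic curve by a rational point of order $p$. The number $1/d$ is a jump of $A^\vee$ but not of $A$.
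\end{Rmk}

\section{The case of equal characteristic}\label{sec:equal}

For $d\ge3$ prime to $p$, let $\Sigma_d\subset\J$ be the set of elements of order $d$. A subset $S\subset\Sigma_d$ is called \emph{balanced} if it contains exactly half of $O\cup-O$ for every orbit $O\subset\Sigma_d$. A \emph{CM type} is a subset $\Phi$ with $\Sigma_d=\Phi\sqcup-\Phi$.

The next lemma belongs to the theory of Lie types in \cite[Chap.~4]{CCO14}. We include the proof, since the lattice in it will be used again.

\begin{Lem}\label{lem:type}
If $S\subset\Sigma_d$ is balanced, then there is an abelian variety $C$ over $k$ with a $\mu_d$-action such that $m_C=\one_S$ and $r_C=\one_{\Sigma_d}$.
\end{Lem}

\begin{proof}
Choose a CM type $\Phi$ with $|\Phi\cap O|=|S\cap O|$ for all orbits $O$. If $O=-O$, any system of representatives of $O/\pm1$ will do. For a pair of orbits $O\ne-O$, take $S\cap O$ together with $-(O\setminus S)$.

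Take an abelian variety over $\overline{\Q}_p$ with complex multiplication by the ring of integers of the $d$-th cyclotomic field, such that $\mu_d$ has weights $\Phi$ on its cotangent space. It has good reduction \cite{ST68}. We obtain an abelian variety $C_0$ over $k$ with $m_{C_0}=\one_\Phi$ and $r_{C_0}=\one_{\Sigma_d}$.

Decompose $M=H^1_{\crys}(C_0/W)$ into its weight spaces $M_j$, $j\in\Sigma_d$. Each has rank one. The Frobenius $F$ sends $M_j$ into $M_{pj}$, and $pM\subset FM$. The kernel of $F$ on $M/pM$ is $\omega_{C_0}$. Therefore
\[
 FM_j=p^{\one_\Phi(j)}M_{pj}.
\]
By the choice of $\Phi$, there is a function $n\colon\Sigma_d\to\Z$ with
\begin{equation}\label{eq:n}
 n(pj)-n(j)=\one_\Phi(j)-\one_S(j).
\end{equation}
The lattice $M'=\bigoplus_jp^{n(j)}M_j$ then satisfies $FM'_j=p^{\one_S(j)}M'_{pj}$. So it is stable under $F$, $pF^{-1}$ and $\mu_d$. By Dieudonn\'e theory, it is $H^1_{\crys}$ of an abelian variety $C$ with a $\mu_d$-action, equivariantly isogenous to $C_0$. The kernel of $F$ on $M'/pM'$ has weights $S$, as required.
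\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Necessity is Proposition \ref{prop:necessary}.

For sufficiency, note that $k\subset\Order_K$. If $\mu_d$ acts on an abelian variety $C$ over $k$, the diagonal action on $C\otimes_kK_d$ is a descent datum. It defines an abelian variety $A$ over $K$ whose N\'eron model over $K_d$ is $C\otimes_k\Order_d$. Then $m_A=m_C$ and $m_{A^\vee}=m_{C^\vee}$. So it suffices to construct $C$.

By taking products, we may assume that $m$ and $m'$ are supported on the elements of one order $d$. If $d\le2$, then $m=m'$ by (b). We take a power of an elliptic curve, with the trivial action for $d=1$ and the action by $\pm1$ for $d=2$.

Let $d\ge3$, and let $r$ be the constant value of $m(j)+m'(-j)$ on $\Sigma_d$. We may assume $r>0$. For every orbit $O\subset\Sigma_d$, condition (b) gives
\[
 \sum_{O}m+\sum_{-O}m=\sum_{O}m+\sum_{-O}m'=r|O|.
\]
Hence $m$ has sum $r|O\cup-O|/2$ on $O\cup-O$.

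List the elements of $O\cup-O$, repeating $j$ consecutively $m(j)$ times, and distribute the list cyclically among $r$ sets. Since $m(j)\le r$, each set receives $|O\cup-O|/2$ distinct elements. Doing this for all the sets $O\cup-O$ gives $m=\sum_{i=1}^r\one_{S_i}$ with each $S_i$ balanced.

Let $C$ be the product of the varieties that Lemma \ref{lem:type} attaches to the $S_i$. Then $m_C=m$ and $r_C=r\one_{\Sigma_d}$. Lemma \ref{lem:Hodge} gives $m_{C^\vee}=m'$.
\end{proof}

\section{Abelian surfaces}\label{sec:surfaces}

We allow $K$ to have either characteristic again. Let $d\in\{5,8,12\}$ be prime to $p$, with $p\not\equiv\pm1\bmod d$. Then $\Sigma_d=\{\pm1/d,\pm p/d\}$. For $d=5$, the surface in the next lemma is of the type of the ``toy model'' of \cite{CCO14}.

\begin{Lem}\label{lem:surface}
There is an abelian surface $C$ over $k$ with a $\mu_d$-action such that $\omega_C$ has weights $\pm1/d$ and $\omega_{C^\vee}$ has weights $\pm p/d$. It has an invariant polarization $\lambda$ whose kernel has $p$-primary part $\alpha_p\times\alpha_p$.
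\end{Lem}

\begin{proof}
In the proof of Lemma \ref{lem:type}, take $S=\{\pm1/d\}$ and $\Phi=\{1/d,-p/d\}$. A solution of \eqref{eq:n} is given by $n(-p/d)=-1$ and $n=0$ elsewhere. We obtain an equivariant isogeny $C\to C_0$ of degree $p$. The weights of $\omega_{C^\vee}$ follow from Lemma \ref{lem:Hodge}.

The surface $C_0$ has an invariant polarization, obtained by summing the pullbacks of any polarization under $\mu_d$. The associated alternating form on $M[1/p]$ pairs $M_j$ with $M_{-j}$, with image $p^{\nu(j)}W$, say. Clearly $\nu(-j)=\nu(j)$. The identity $\langle Fx,Fy\rangle=p\,\sigma\langle x,y\rangle$, where $\sigma$ is the Frobenius of $W$, gives
\[
 \nu(pj)+\one_\Phi(j)+\one_\Phi(-j)=\nu(j)+1.
\]
So $\nu(pj)=\nu(j)$, and $\nu$ is constant. After dividing by a power of $p$, the polarization therefore has degree prime to $p$.

Let $\lambda$ be its pullback to $C$. The $p$-primary part $H$ of $\ker\lambda$ has order $p^2$. The map $\lambda^*\colon\omega_{C^\vee}\to\omega_C$ is equivariant, and the two spaces have no weight in common. So this map is zero, and $H$ contains the Frobenius kernel of $C$. Comparing orders, $H$ is equal to it. Being self-dual, $H$ is also killed by the Verschiebung. Thus $H\cong\alpha_p\times\alpha_p$.
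\end{proof}

We use the local structure of the paramodular Siegel threefold (\cite{Yu11}, building on \cite{NO80} and \cite{dJ93}). For an abelian surface over $k$ with a polarization whose kernel is $\alpha_p\times\alpha_p$, the universal polarized deformation ring is isomorphic, as a $W$-algebra, to
\begin{equation}\label{eq:ring}
 W[[X_1,X_2,X_3,X_4]]/(p+X_1X_2-X_3X_4).
\end{equation}
This also applies to the pair $(C,\lambda)$ above. Indeed, $\lambda$ descends to the quotient of $C$ by a maximal isotropic subgroup of the prime-to-$p$ part of $\ker\lambda$. By the Serre--Tate theorem, passing to this quotient does not change the deformation ring.

\begin{Prop}\label{prop:lift}
Let $R$ be the universal deformation ring of $(C,\lambda)$, with its natural $\mu_d$-action. There is a $\mu_d$-equivariant local $W$-algebra homomorphism $R\to\Order_d$.
\end{Prop}

\begin{proof}
By \eqref{eq:ring}, the cotangent space of $R/pR$ has dimension four. It is therefore the cotangent space $\omega_C\otimes\omega_{C^\vee}$ of the unpolarized deformation functor. Its weights are
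\[
 \pm(p-1)/d,\qquad\pm(p+1)/d,
\]
and none is zero. Put $w=1/5$, $1/4$ or $1/3$ according as $d=5$, $8$ or $12$. In each case, $w$ and $-w$ are distinct and occur exactly once.

Lift an eigenbasis to eigenvectors $t_1,\dots,t_4$ of $R$, where $t_1,t_2$ have weights $w,-w$. By \eqref{eq:ring}, the ring $R$ is regular of dimension four, and $p$ lies in the square of its maximal ideal. So the kernel of the equivariant surjection $W[[t_1,\dots,t_4]]\to R$ is generated by an element
\[
 f\equiv p\pmod{(p,t_1,\dots,t_4)^2}.
\]
The average of $f$ over $\mu_d$ satisfies the same congruence and lies in the kernel. Hence it is also a generator, and we may assume that $f$ is invariant.

The constant term $c$ of $f$ is $p$ times a unit. There are no linear terms, since no $t_i$ has weight zero. The quadratic part is nondegenerate modulo $p$, again by \eqref{eq:ring}. Its only possible monomial involving $t_1$ or $t_2$ is $t_1t_2$, which must then have a unit coefficient. After rescaling $t_1$, we get
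\[
 f(t_1,t_2,0,0)=c+t_1t_2+t_1g_2+t_2g_1,
\]
where $g_i\in(t_1,t_2)^2$ has the same weight as $t_i$.

Replacing the coordinates $t_i$ by $t_i+g_i$ preserves their weights and increases the order of the error term. Iterating, we find coordinates $y_1,y_2$ on $W[[t_1,t_2]]$, of weights $w,-w$, with
\[
 f(t_1,t_2,0,0)=c+y_1y_2 .
\]
Write $w=a/d$ with $0<a<d$, and send
\[
 y_1\mapsto\varpi^a,\qquad y_2\mapsto-c\,\varpi^{-a},\qquad t_3,t_4\mapsto0 .
\]
Since $c$ maps into $\pi\Order_K$, these elements lie in $\varpi\Order_d$ and have the correct weights. They define the required homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose first that $d$ exists. The universal polarized deformation is algebraizable, and $\mu_d$ acts on it compatibly with its actions on $R$ and $C$. Pull it back by the map of Proposition \ref{prop:lift}. We obtain an abelian scheme over $\Order_d$ with a semilinear $\mu_d$-action lifting the action on $C$. Its generic fiber descends to an abelian surface $A$ over $K$. By \eqref{eq:weights} and Lemma \ref{lem:surface}, the jumps of $A$ and $A^\vee$ are as stated.

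Conversely, let $A$ be a tame surface such that $\Delta=m_A-m_{A^\vee}$ is nonzero at an element $j$ of order $d$. By Proposition \ref{prop:necessary}, the function $m_A(y)+m_{A^\vee}(-y)$ is positive on all elements $y$ of order $d$. Its total sum is $4$, so $\varphi(d)\le4$.

If $p\equiv\pm1\bmod d$, the orbit of $j$ is contained in $\{\pm j\}$. Then $\Delta\in\mathcal D$ forces $\Delta(j)=0$, a contradiction. Hence $p\not\equiv\pm1\bmod d$ and $d\in\{5,8,10,12\}$. If $d=10$, then also $p\not\equiv\pm1\bmod5$.
\end{proof}

\section{Unipotent parts and wild jumps}\label{sec:tori}

For a torus $T$ over $K$, we write $\mathcal T$ for its N\'eron model and $U(T)$ for the unipotent part of $\mathcal T_k^0$.

\begin{Lem}\label{lem:uniform}
Let $T,T'$ be isogenous tori over $K$. There is an abelian variety $A$ over $K$ such that $A$ has the same jumps and the same unipotent part as $T$, and $A^\vee$ has the same jumps and the same unipotent part as $T'$.
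\end{Lem}

\begin{proof}
Let $X,Y$ be the character lattices of $T,T'$. Choose a Galois-equivariant injection $\iota\colon Y\to X$ with finite cokernel. Choose also a Galois-invariant, positive definite, symmetric, integer-valued form $\langle\ ,\ \rangle$ on $X$. The invariant pairing
\[
 Y\times X\to K^\times,\qquad(y,x)\mapsto\pi^{\langle\iota y,x\rangle},
\]
embeds $Y$ as a lattice in $T$, and $X$ as a lattice in $T'$. It is symmetric and positive with respect to $\iota$.

By \cite[\S2]{BL91}, over a splitting field the rigid quotient $T/Y$ is an abelian variety with dual $T'/X$. The construction is Galois-equivariant, so it defines an abelian variety $A=T/Y$ over $K$ with $A^\vee=T'/X$.

By \cite[Thm.~2.3]{BX96}, a uniformization map induces an isomorphism on the identity components of the formal N\'eron models. Apply this over $K$ and over each $K_d$, and use \eqref{eq:weights}.
\end{proof}

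Every smooth connected commutative unipotent group over $k$ is isogenous to a unique product of Witt groups $W_n$ \cite[VII]{Ser88}. It therefore has a class $[U]$ in the free abelian group $\mathcal U$ on the symbols $[W_n]$, $n\ge1$.

Let $L/K$ be separable of degree $N$. The N\'eron model of $\Res_{L/K}\Gm$ has identity component $\Res_{\Order_L/\Order_K}\Gm$, whose special fiber is the unit group of $k[t]/(t^N)$. By \cite[V, no.~16]{Ser88},
\begin{equation}\label{eq:Witt}
 [U(\Res_{L/K}\Gm)]=\sum_{\substack{1\le a<N\\ p\nmid a}}[W_{n_a}],
 \qquad n_a=\#\{i\ge0: ap^i<N\}.
\end{equation}

\begin{Prop}\label{prop:Witt}
For each $n\ge2$, there are isogenous tori $T,T'$ over $K$ such that $[U(T)]-[W_n]$ and $[U(T')]$ are nonnegative combinations of $[W_1],\dots,[W_{n-1}]$.
\end{Prop}

\begin{proof}
Take a separable extension $L'/K$ of degree $p^{n-2}+1$, with prime element $\pi'$. Let $L=L'(t)$, where $t^p+\pi t=\pi'$. This is a separable Eisenstein equation, so $[L:K]=p^{n-1}+p$. Put
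\[
 T=\Res_{L/K}\Gm,\qquad T_1=\Res_{L'/K}\Gm,\qquad Q=T/T_1,\qquad T'=T_1\times Q .
\]
The tori $T$ and $T'$ are isogenous. In \eqref{eq:Witt} for $T$, we have $n_1=n$ and $n_a\le n-1$ for $a\ge2$. For $T_1$, all $n_a$ are at most $n-1$. So it suffices to show that $\mathcal Q_k^0$ is killed by $p$.

By Hilbert's Theorem 90, $Q(K)=L^\times/L'^\times$. The image of $\Order_L^\times$ has index $p$ in this group. Since $Q(K)\to\mathcal Q(k)$ is surjective, the image of $\mathcal T^0(k)$ has finite index in $\mathcal Q(k)$. Hence $\mathcal T_k^0\to\mathcal Q_k^0$ is surjective.

We have $t^p\equiv\pi'\bmod\pi$. So the $p$-th power of any element of $\mathcal T^0(k)=(\Order_L/\pi)^\times$ comes from $\Order_{L'}^\times$, and maps to zero in $\mathcal Q(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
(a) The toric and abelian ranks of the reduction are isogeny invariants. Hence $\dim U(A)=\dim U(A^\vee)$, which proves one implication.

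The differences $[U(A)]-[U(A^\vee)]$ thus form a subgroup of the kernel of $\dim\colon\mathcal U\to\Z$. By Lemma \ref{lem:uniform} and Proposition \ref{prop:Witt}, this subgroup contains, for every $n\ge2$, an element
\[
 [W_n]+(\text{a combination of }[W_1],\dots,[W_{n-1}]).
\]
Modulo these elements, every class is a multiple of $[W_1]$. So the subgroup is the whole kernel.

If $\dim U=\dim U'$, we can therefore choose $A$ with $[U(A)]-[U(A^\vee)]=[U]-[U']$. Every $W_n$ occurs in one of our examples, so there is an abelian variety $B$ such that $[U(B)]-[U]$ has nonnegative coefficients. Replace $A$ by $A\times B\times B^\vee$. Then $[U(A)]-[U]$ is the class of a group $V$, which has the required property.

(b) Put $q=p^n$ and $L=K(\alpha)$, where $\alpha^q-\alpha=\pi^{-1}$. This extension is totally ramified of degree $q$. The polynomial
\[
 (\alpha+y)^q-(\alpha+y)-\pi^{-1}
\]
has coefficients in $\Order_L$ and reduces to $y^q-y$, because $p\alpha^{q-1}$ lies in the maximal ideal. By Hensel's lemma, $L/K$ is Galois, and the residue class of $\tau\alpha-\alpha$ defines an isomorphism $\Gal(L/K)\cong\F_q$.

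Decomposing the rational regular representation of $\F_q$, we see that $T=\Res_{L/K}\Gm$ is isogenous to
\[
 T'=\Gm\times\prod_{E}Q_E,\qquad Q_E=(\Res_{E/K}\Gm)/\Gm,
\]
where $E$ runs through the subextensions of degree $p$. The jumps of tori of these kinds were studied by Overkamp \cite{Ove19}. We give the short computation needed here.

Let $M/K$ be separable of degree $N$, a power of $p$. The integers $d\equiv1\bmod N$ are cofinal for divisibility among those prime to $p$, so we may restrict to them. The field $M_d=M\otimes_KK_d$ has a prime element $t$ that is a $\mu_d$-eigenvector. Since $t^N/\varpi$ is a unit, $t$ has weight $-(d-1)/(Nd)$. Over $K_d$, the Lie algebra of the reduction of $\Res_{M/K}\Gm$ is $\Order_{M_d}/\varpi$, with basis $1,t,\dots,t^{N-1}$. By \eqref{eq:weights}, the $K_d$-jumps are $i(d-1)/(Nd)$ for $0\le i<N$. The jumps are therefore $i/N$. In particular, those of $T$ are $i/p^n$.

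Now take $M=E$. The quotient
\[
 \mathcal H=(\Res_{\Order_{E_d}/\Order_d}\Gm)/\Gm
\]
is an open subscheme of a projective space, and a smooth model of $(Q_E)_{K_d}$ with connected fibers. Its integral points have index $p$ in $Q_E(K_d)$. As in the proof of Proposition \ref{prop:Witt}, its map to the identity component of the N\'eron model is surjective on special fibers. This map is thus surjective, quasi-finite and birational. It is an isomorphism by Zariski's main theorem.

The Lie algebra of $\mathcal H_k$ has basis $t,\dots,t^{p-1}$. So $Q_E$ has jumps $1/p,\dots,(p-1)/p$, and all jumps of $T'$ lie in $p^{-1}\Z$. Lemma \ref{lem:uniform} finishes the proof.
\end{proof}

\end{document}
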